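\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Generalized polarized manifolds of large nef value]
{Classification of generalized polarized manifolds of large nef value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be an ample vector bundle of rank $r$ on a projective $n$-fold $M$, and let $\tau\geq 1$ be the nef value of $(M,\det\E)$. Ohno classified these pairs for $\tau r\geq n-2$. We treat the range $\tau r>\lceil n/2\rceil$. Locally over the base of the nef value morphism, $\E$ is a direct sum of powers of one line bundle, unless it is the tangent bundle on the fibers of a projective bundle or belongs to an explicit list of bundles on Grassmannians of lines, the six-dimensional quadric and the spinor tenfold.
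\end{abstract}

\maketitle

\section{Introduction}
A generalized polarized manifold $(M,\E)$ consists of a complex projective manifold of dimension $n$ and an ample vector bundle of rank $r$. When $K_M$ is not nef, its \emph{nef value} $\tau$ is the least $t$ for which $K_M+t\det\E$ is nef, and the multiples of $K_M+\tau\det\E$ define the \emph{nef value morphism} $\psi\colon M\to S$. One has $\tau r\leq n+1$, and Ohno \cite[Theorem 1.3]{Oh} listed the pairs with $\tau\geq1$ and $\tau r\geq n-2$.

That list has 27 entries, most of which share one feature. We say that $\E$ \emph{splits near} a fiber $\psi^{-1}(s)$ if, over an \'etale neighborhood of $s$, there are a $\psi$-ample line bundle $A$ and positive integers $e_k$, $l$ with
\[
\E\cong A^{\otimes e_1}\oplus\dots\oplus A^{\otimes e_r},\qquad \OO(-K_M)\cong A^{\otimes l}.
\]
The study of $(M,\E)$ near this fiber is then the adjunction theory of the line bundle $A$. We show that this behavior persists down to half the dimension, and we determine all the exceptions.

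Let $\mathcal S$ and $\mathcal Q$ be the universal sub and quotient bundles on a Grassmannian. Let $\U$ be a spinor bundle of rank $4$ on the quadric $Q^6$, or the universal subbundle of rank $5$ on the spinor tenfold; in both cases $\det\U=\OO(-2)$. Let $\mathcal G$ be the quotient of $\U^*$ by a nowhere vanishing section.

\begin{thm}\label{main}
If $\tau\geq 1$ and $\tau r>\lceil n/2\rceil$, then one of the following holds:
\begin{enumerate}
\item $\E$ splits near every fiber of $\psi$;
\item $\psi$ is a $\PP^r$-bundle in the \'etale topology, $\E|_F\cong T_{\PP^r}$ for every fiber $F$, and $\tau=1$;
\item $n\geq4$ is even, $M\cong\Gr(2,n/2+2)$ and $\E\cong\mathcal S^*(1)\oplus\OO(1)^{\oplus(r-2)}$, where $n/4<r\leq n/2+1$;
\item $n\geq4$ is even, $M\cong\Gr(2,n/2+2)$, and $\E\cong\mathcal Q(1)$ or $\mathcal Q(1)\oplus\OO(1)$;
\item $M\cong Q^6$, and $\E\cong\U^*(1)$, $\mathcal G(1)$ or $\mathcal G(1)\oplus\OO(1)$;
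\item $M$ is the spinor tenfold, and $\E\cong\U^*(1)\oplus\OO(1)^{\oplus i}$ $(i=0,1)$ or $\mathcal G(1)\oplus\OO(1)^{\oplus i}$ $(i=0,1,2)$.
\end{enumerate}
\end{thm}

All the pairs in (3)--(6) satisfy the hypotheses, with $\tau=(n/2+2)/(r+1)$ in (3) and (4), $\tau=6/(r+2)$ in (5), and $\tau=8/(r+2)$ in (6). When $\dim S>0$, the theorem follows from a local statement in which $n$ does not appear. It applies to small contractions and to singular or reducible fibers.

\begin{thm}\label{local}
Assume $\tau\geq1$, and let $F$ be a fiber of $\psi$. Suppose that $\dim F\leq2\lceil\tau r\rceil-3$, or that $\psi$ is birational and $\dim F\leq2\lceil\tau r\rceil-2$. Then either $\E$ splits near $F$, or $(2)$ of Theorem~\ref{main} holds over a neighborhood of $\psi(F)$.
\end{thm}

We now compare these statements with earlier work. Pairs with $K_M+\det\E=0$ are called Mukai pairs. They were classified for $r\geq n$ by Ye and Zhang \cite{YZ}, Peternell \cite{P} and Fujita \cite{F3}; for $r=n-1$ see \cite{PSW}, and for $r=n-2$ see Kanemitsu \cite{K1,K2}. The pairs in (3)--(5) with $n=6$ and $r=4$ appear in \cite{K1}. Theorem~\ref{main} gives all nonsplit Mukai pairs with $r\geq n/2+1$. Rampazzo and Zhang \cite{RZ} recently classified, in every rank, the Mukai pairs of Picard number one for which $\PP(\E)$ has a second $\PP^{r-1}$-bundle structure.

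For general $\psi$, the case $r=n-2$ was studied by Andreatta and Mella \cite{AM}, and the range $\tau r\geq n-2$ by Ohno and by Andreatta and Novelli \cite{AN}. Tironi \cite[Theorem 1.1]{Ti} treated $r=n-3$, $\tau>1$, leaving some bundles on $\PP^n$, on $Q^n$ and on del Pezzo manifolds undetermined. Theorem~\ref{main} covers $\tau r>n-c$ whenever $c$ is an integer with $n\geq2c$. For $n\geq6$ it therefore determines those bundles, and it covers the interval $n-3<\tau r<n-2$ proposed in \cite{Oh}.

We make three comments. First, in case (1) we determine $\E$ and not $M$; this case contains all Fano manifolds of index greater than $\lceil n/2\rceil$. Second, the use of the second contraction of $\PP(\E)$ and of minimal lifts of rational curves comes from \cite{YZ,P,PSW,Oh,K1}, and the use of Chern polynomials on a space of lines comes from the theory of uniform bundles \cite{EHS}. Third, neither hypothesis can be relaxed without changing the list.

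\begin{ex}
If $\mathcal V$ is any ample bundle on $\PP^n$, then $\tau r$ tends to $n+1$ for $\mathcal V\oplus\OO(1)^{\oplus N}$ as $N$ grows. So $\tau\geq1$ cannot be dropped. Next let $k\geq3$ and $i\in\{1,2\}$. On a general linear section of $\Gr(2,k+2)$ of codimension $i$, the nonsplit bundle $\mathcal S^*(1)\oplus\OO(1)^{\oplus(k-i-1)}$ has $\tau=1$ and $\tau r=\lceil n/2\rceil$.
\end{ex}

For odd $n$ we do not classify the pairs with $n/2<\tau r\leq(n+1)/2$, although Theorem~\ref{local} settles those with $\psi$ birational.

\subsection*{Notation and conventions}
The ground field is $\mathbb C$, and cohomology has rational coefficients. We write $\pi\colon P=\PP(\E)\to M$ for the bundle of rank one quotients and $L$ for its tautological line bundle. Pull-backs are usually omitted. The symbol $\E\langle D\rangle$ denotes a twist by a $\QQ$-divisor, and Segre classes are defined by $s(\E)=1/c(\E^*)$. For cohomology classes we write $\gamma\sim\gamma'$ \emph{on} a subset $X$ if they agree on every projective manifold mapping into $X$. A surjection of projective manifolds $B'\to B$ makes $H^*(B)$ a direct summand of $H^*(B')$ as an $H^*(B)$-module. Hence equality and divisibility of classes can be checked after such a surjection.

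\section{Preliminaries}\label{prelim}
Since we shall replace $S$ by \'etale neighborhoods, we allow $M$ to be a smooth quasi-projective $n$-fold. Let $\psi\colon M\to S$ be a projective morphism with connected fibers onto a normal variety, with $-K_M$ $\psi$-ample. Fix a positive dimensional fiber $F=\psi^{-1}(s)$, with reduced structure. Put
\[
d=\dim F-1\ \text{ if $\psi$ is birational},\qquad d=\dim F\ \text{ otherwise.}
\]
The spaces of rational $1$-cycles of bounded degree are proper over $S$. By the Cone Theorem we may thus shrink $S$ so that relative nefness can be tested on $F$. Line bundles that are numerically trivial over $S$ come from $S$ \cite{KMM}.

The degree of a curve on $M$ means its anticanonical degree. We assume that all contracted rational curves have degree greater than $(d+1)/2$. This holds in Theorems~\ref{main} and \ref{local}, where these degrees are at least $\lceil\tau r\rceil$. A \emph{line} is a rational curve in $F$ of degree at most $d+1$. A \emph{family of lines} is a component of $\mathrm{RatCurves}^n(M)$ containing a line; by our assumption it is proper over $S$.

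Let $\HH$ be a union of families of lines of one degree $l$, and put $H=-K_M/l$. Let $U\to\HH$ be the universal $\PP^1$-bundle and $\ev\colon U\to M$ the evaluation. Set $V_x=\ev^{-1}(x)$ and $U_2=U\times_\HH U$. Every component of $U$ has dimension at least $n+l-2$ \cite[II.1.2]{Ko}. Since $M$ is smooth, the following bounds hold for all irreducible components, $Y$ being any irreducible variety over $M$:
\begin{equation}\label{dim}
\dim V_x\geq l-2+\dim F-d,\qquad \dim(Y\times_MU_2)\geq\dim Y+l-1.
\end{equation}
By bend and break, $U_2\to M\times M$ is quasi-finite away from the diagonal. An \emph{$\HH$-class} is the set of points joined to a given member of $\HH$ in $F$ by chains of members of $\HH$. It is a countable union of closed subsets of $F$.

\begin{lemma}\label{chains}
\begin{enumerate}
\item Any two points of $F$ are joined by a chain of lines.
\item Let two lines of degrees $l,l'$ form a chain from $x$ to $y$ with node $v\neq x,y$. Then it moves in an irreducible family of chains from $x$ to $y$ whose nodes sweep out a variety of dimension at least $l+l'-2-d$.
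\end{enumerate}
\end{lemma}
\begin{proof}
Near $F$, the pairs of points lying in a common positive dimensional fiber form a set of dimension at most $n+d$. Hence a rational curve of degree at least $d+2$ moves with two points fixed, and breaks. Since $F$ is rationally chain connected \cite{HMc}, we get (1). Every component of the space of chains of two lines has dimension at least $n+l+l'-2$, and a chain is determined by $x,v,y$ up to finitely many choices. This gives (2).
\end{proof}

Let $\E$ be $\psi$-ample, with $-(K_M+\det\E)$ $\psi$-nef. Then $-K_P=rL-(K_M+\det\E)$ is ample over $S$, and has degree at least $r$ on every curve contracted in $S$.

\begin{lemma}\label{length}
Let $\varphi\colon P\to N$ be a contraction over $S$ such that $-K_P$ has degree at least $k$ on all $\varphi$-contracted curves. Then every point of a positive dimensional fiber lies on a component of that fiber of dimension at least $k-1$, and at least $k$ if $\varphi$ is birational.
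\end{lemma}
\begin{proof}
The fiber is rationally chain connected. Apply the Ionescu--Wi\'sniewski inequality \cite[IV.2.6]{Ko} to a rational curve of least degree in the fiber through the point.
\end{proof}

\section{An overview of the proof of Theorem~\ref{main}}\label{overview}
We prove Theorem~\ref{local} first. The Chern classes of $\E|_F$ of low degree are multiples of powers of $H$ (\S\ref{Sbarth}). This leaves two possibilities for the total Chern class (\S\ref{Schern}), and one of them forces $\E$ to split near $F$ (\S\ref{Ssplit}). The proof is completed in \S\ref{Slocal}.

In Theorem~\ref{main} we have $n\leq2\lceil\tau r\rceil-2$. So Theorem~\ref{local} applies to all fibers, unless $S$ is a point and equality holds. If its second alternative holds for one fiber, it holds for the general fiber, and then $\E$ splits near no fiber. Thus we obtain (1) or (2).

In the remaining case $M$ is a Fano manifold whose rational curves have degree at least $n/2+1$. If $\rho(M)\geq2$, then $M\cong\PP^{n/2}\times\PP^{n/2}$ by \cite{Wi,Oc}. The inequalities $\tau\geq1$ and $\tau r>n/2$ force $\det\E=\OO(r,r)$. Then $\E(-1,-1)$ is trivial on all lines, hence trivial, and (1) holds. The case $\rho(M)=1$, which yields (3)--(6), occupies \S\S\ref{Ssetup}--\ref{Sa2}.

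\section{Cohomology classes of low degree on a fiber}\label{Sbarth}
A class $\gamma$ of degree $2k$ is called \emph{tautological} on $X$ if $\gamma\sim\lambda H^k$ on $X$ for some $\lambda\in\QQ$. We need an analogue of Barth's theorem \cite{Ba} for $\HH$-classes.

\begin{lemma}\label{lefschetz}
Let $g\colon W\to Y$ be a surjection of irreducible projective varieties, $D=\dim W-\dim Y$, and $u$ the class of a $g$-ample $\QQ$-divisor. Let $t\in H^2(Y)$ and $\beta\in H^{j+2}(Y)$. Suppose that $\beta=u\delta+t\delta'$ on a projective manifold $\widetilde W$ mapping generically finitely onto $W$. Assume that $j<D$, or that $j=D$ and $\delta$ vanishes on the general fiber of $\widetilde W\to Y$. Then $t$ divides $\beta$ on a resolution of $Y$.
\end{lemma}
\begin{proof}
We may assume $Y$ smooth. By the decomposition theorem \cite{BBD}, $IH^*(W)$ is a direct summand of the $H^*(W)$-module $H^*(\widetilde W)$ containing $1$. So we may assume that $\delta,\delta'\in IH^j(W)$. By the same theorem and the relative hard Lefschetz theorem, there are perverse sheaves $\mathcal P_i$ on $Y$ and a decomposition of $H^*(Y)$-modules
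\[
IH^*(W)=\bigoplus_{0\leq k\leq i}u^kI_i,\qquad I_i=H^{*+i-\dim W}(Y,\mathcal P_i).
\]
A perverse sheaf on $Y$ has no cohomology in degrees below $-\dim Y$, and its cohomology in degree $-\dim Y$ injects into the general stalk. Hence $u^iI_i$ lies in degrees at least $D+i$, and under either assumption $\delta$ has no component in any $u^iI_i$. The projection onto $\bigoplus_iI_i$ therefore kills $u\delta$, and it fixes $1$. Compose it with $\alpha\mapsto g_*(u^D\alpha)/g_*(u^D)$. We obtain an $H^*(Y)$-linear retraction onto $H^*(Y)$ which kills $u\delta$, and we apply it to the given equation.
\end{proof}

\begin{prop}\label{barth}
If $2k\leq2l-d-1$, every $\gamma\in H^{2k}(F)$ is tautological on every $\HH$-class $X$.
\end{prop}
\begin{proof}
A subscript will indicate the point through which a class is pulled back. For an irreducible closed set $Y\subset F\times F$ with points $(x,y)$, consider the property
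\begin{equation}\label{star}
H_y-H_x\ \text{ divides }\ \gamma_y-\gamma_x\ \text{ on a resolution of }Y.
\end{equation}
It passes to every projective manifold mapping into $Y$. Let $W$ be a component of $Y\times_MU_2$. Its points consist of $(x,v)\in Y$ and a line from $v$ to some $y$. We call the image $Y'=\{(x,y)\}$ of $W$ a \emph{successor} of $Y$. By \eqref{dim}, the fibers of the first projection of any successor have dimension at least $l-1+\dim F-d$.

On a $\PP^1$-bundle of lines we can write $\gamma=\gamma_0+\delta'H$, with $\gamma_0,\delta'$ from the base. So $\gamma_y-\gamma_v=(H_y-H_v)\delta'$, and successors of components of the diagonal satisfy \eqref{star}.

Now let $Y$ be a successor satisfying \eqref{star}, and let $W,Y'$ be as above. The map $W\to F^3$ is generically finite. Applying \eqref{dim} to the fibers of $Y$ over $x$, we find
\[
\dim W-\dim Y'\geq(l-1+\dim F-d)+(l-1)-\dim F>2k-2.
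\]
Put $u=H_v-H_x$ and $t=H_y-H_x$. On a suitable $\widetilde W$ we have $\gamma_v-\gamma_x=u\delta''$, hence
\begin{equation}\label{compose}
\gamma_y-\gamma_x=u(\delta''-\delta')+t\delta'.
\end{equation}
Lemma~\ref{lefschetz}, applied to the image of $W$ in $F^3$, shows that $Y'$ satisfies \eqref{star}.

Let $X_1,X_2\subset X$ be irreducible and closed, with $X_2$ fixed and $\dim X_2\geq l-1\geq k$. The countably many iterated successors cover $X_1\times X_2$, so one of them contains it, and $X_1\times X_2$ satisfies \eqref{star}. Orthogonal projection is a $\QQ[H]$-linear map from the cohomology of a resolution of $X_2$ onto $\QQ[H]/(H^{\dim X_2+1})$. Let $\lambda H^k$ be the image of $\gamma$. Applying this map to the second factor and setting $H_y=H_x$, we get $\gamma\sim\lambda H^k$ on $X_1$.
\end{proof}

\section{Chern classes along lines}\label{Schern}
Let $\F=\E\langle-eH\rangle$, with $e\in\mathbb Z$, be nef of degree $a$ on the members of $\HH$ in $F$. Put $m=l-a$ and $\xi=L-eH$. A \emph{minimal lift} of a line is a section of $P$ over its normalization on which $\xi$ has degree zero.

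Consider a \emph{pointed family} of such lines, that is, a $\PP^1$-bundle $f\colon\mathcal C\to B$ of lines over a projective variety, with a section $\sigma$. Cohomological formulas are read on resolutions of $B$. Put $h=-\sigma^*\sigma$, $H_0=\sigma^*H$ and $\partial\gamma=f_*\gamma$. Then $H=\sigma+h+H_0$, and
\begin{equation}\label{partial}
\gamma=\sigma^*\gamma+(H-H_0)\partial\gamma,\qquad (H-H_0)^2=h(H-H_0).
\end{equation}
Thus $\partial H^k$ is the polynomial $((H_0+h)^k-H_0^k)/h$. Up to a $\QQ$-twist from $B$, $\F$ is the vector bundle $\E(-e\sigma)$ on $\mathcal C$. So $\W=R^1f_*(\F^*(-\sigma))$ is a $\QQ$-twisted bundle of rank $a$, and we have the exact sequence
\begin{equation}\label{res}
0\to f^*\W^*(-\sigma)\to f^*f_*\F\to\F\to0.
\end{equation}
It gives
\begin{equation}\label{ch}
\partial\ch(\F)=\ch(\W^*)\,\frac{\exp(h)-1}{h}.
\end{equation}
In particular $c_j(\W)$ is a universal polynomial in $h$ and $\partial\ch_2(\F),\dots,\partial\ch_{j+1}(\F)$, in which the last class has a nonzero coefficient.

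Now let $B=V_x$. Then $H_0=0$, and $\F$ and $\W$ are honest vector bundles. The class $h$ is ample, by \eqref{partial}, bend and break, and Nakai's criterion. Put
\[
g(z)=\sum_jc_j(\W^*)z^{a-j},\qquad\Delta(z)=\frac{g(z+h)-g(z)}{h}.
\]
Restricting \eqref{res} to $\sigma$ gives $c(f_*\F)=c(\W^*(h))$. Hence $\sum c_k(\F)z^{-k}=g(z+h)/g(z+h-H)$, and
\begin{equation}\label{cs}
\sum_k\partial c_k(\F)z^{-k}=\frac{\Delta(z)}{g(z)},\qquad
\sum_k(-1)^{k-1}\partial s_k(\F)z^{-k}=\frac{\Delta(z)}{g(z+h)}.
\end{equation}
The connecting map $\sigma^*\F^*\to\W$ has kernel $H^0(C,\F^*)$ at a line $C$. So a point $p\in\pi^{-1}(x)$ defines, up to a scalar, a section of $\W$ on $V_x$. Its zero scheme $Z_p$ parametrizes the minimal lifts through $p$, and has codimension at most $a$ if it is nonempty.

\begin{lemma}\label{determine}
Let $\F'$ be a second bundle as above, with the same $a$. If $\ch_k(\F)\sim\ch_k(\F')$ on an $\HH$-class $X$ for $1\leq k\leq a+1$, then this holds for all $k\geq1$. When $a=1$ we may also take for $\F'$ the virtual bundle $-\OO(-H)$.
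\end{lemma}
\begin{proof}
The virtual bundle satisfies \eqref{ch} with $\W$ of rank one and class $H_0+h$. In all cases, on any pointed family in $X$, the two bundles $\W$ have the same $c_1,\dots,c_a$, hence the same Chern character. So $\theta=\ch_k(\F)-\ch_k(\F')$ has $\partial\theta=0$. By \eqref{partial}, $\theta$ has the same pull-back through the two ends of any family of chains. Keeping one end fixed, we get $\theta\sim0$.
\end{proof}

\begin{lemma}\label{segre}
If minimal lifts cover $\pi^{-1}(X)$, then $\xi^k\sim0$ on $\pi^{-1}(X)$ for $k>d+r-m$. Hence $s_j(\F)\sim0$ on $X$ for $j>d-m+1$.
\end{lemma}
\begin{proof}
By \eqref{dim}, the minimal lifts through any point of $\pi^{-1}(X)$ sweep out a set of dimension at least $m-1+\dim F-d$. This set meets a fixed intersection $Y$ of that many general very ample divisors in $\pi^{-1}(F)$, and $\dim Y\leq d+r-m$. On a family of minimal lifts $\xi$ comes from the base. So it has the same pull-back through any two sections, and we may choose one of them to map into $Y$.
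\end{proof}

\begin{prop}\label{types}
Let $\F=\E\langle-H\rangle$. Suppose that $m\geq2$, $r\leq m$, $d\leq2m-2$, and that $\ch_k(\F)$ is tautological on an $\HH$-class $X$ for $k\leq a+1$. Then one of the following holds on $X$:
\begin{enumerate}
\item[(S)] $c(\E)\sim\prod_{k=1}^r(1+e_kH)$ with positive integers $e_k$;
\item[(T)] $a=1$, $r=l-1$, $c(\F)\sim1/(1-H)$, and $\dim X=r$.
\end{enumerate}
\end{prop}
\begin{proof}
If $a=0$, then (S) follows from Lemma~\ref{determine}. Let $a\geq1$. For $x\in X$, each $c_j(\W)$ is a multiple of $h^j$ on $V_x$, with a coefficient independent of $x$. Setting $h=1$, we regard $g$ and $\Delta$ as elements of $\QQ[z]$. Since $h^{l-2}\neq0$, the coefficients of $z^{-k}$ in \eqref{cs} can be compared as numbers for $k\leq l-1=m+a-1$.

Suppose $g(0)=0$, and let $\rho$ be the remainder of $z^r\Delta$ modulo $g$. The vanishing of $c_k(\F)$ for $r<k\leq r+a-1$ gives $\rho/g=O(z^{-a})$. So $\rho$ is constant, and evaluation at $0$ gives $\rho=0$. Thus $g(z)$ divides $z^rg(z+1)$. The multiplicity of a nonzero root $w$ of $g$ is then at most that of $w+1$, so
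\begin{equation}\label{gsplit}
g(z)=\prod_{k=1}^bz(z+1)\cdots(z+a_k-1)
\end{equation}
with positive integers $a_k$ and $b\leq r$. This is the polynomial of $\bigoplus\OO(a_kH)$. As $h^a\neq0$, the coefficients of $\ch_k(\F)$ for $1\leq k\leq a+1$ are those of this bundle. Lemma~\ref{determine} gives (S).

Suppose $g(0)\neq0$. Then $c_a(\W)\neq0$, so every $Z_p$ is nonempty. By Lemma~\ref{segre}, $s_k(\F)\sim0$ for $m\leq k\leq m+a-1$. Hence $g(z+1)$ divides $z^{m-1}\Delta$, and so it divides $z^{m-1}g(z)$. The same argument on roots gives $g(z+1)/g(z)=\prod_kz/(z-b_k)$ with positive integers $b_k$. All coefficients of this series in $z^{-1}$ are positive, so $c_{l-1}(\F)\not\sim0$. Therefore $l-1\leq r\leq l-a$, which gives $a=1$, $r=l-1$ and $g=z-1$. Lemma~\ref{determine} gives $c(\F)\sim1/(1-H)$, and $c_{r+1}(\F)=0$ gives $\dim X=r$.
\end{proof}

\section{A splitting criterion}\label{Ssplit}
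For $F=M$ and $e_1=e_r$, the following should be compared with \cite[Proposition 1.2]{AW}.

\begin{prop}\label{split}
Suppose that $\HH$ covers $F$. Let $\E$ be $\psi$-ample with $c(\E)\sim\prod(1+e_kH)$ on $F$, where $0<e_1\leq\dots\leq e_r$ are integers and $\sum e_k\leq l$. Assume $2l\geq d+3$ or $e_1=e_r$. Then, over an \'etale neighborhood of $s$, $\E$ is a direct sum of line bundles $A_k$ with $A_k\equiv e_kH$ over $S$.
\end{prop}
\begin{proof}
We use induction on $r$, and assume $r\geq2$. Put $\F=\E\langle-e_1H\rangle$ and $a_k=e_k-e_1$. Let $b$ be the number of nonzero $a_k$, and put $q=r-b$. Note that $b\leq r-1\leq m-1$. Let $F_i$ be the components of $F$.

\emph{Step 1. The class $\xi$ is nef over $S$.}
Let $\mu$ be the largest number such that $L-\mu H$ is nef over $S$, and suppose $\mu<e_1$. Since $-K_P$ is relatively ample, $\mu$ is rational and $L-\mu H$ defines a contraction. It is finite on the fibers of $\pi$ and not finite on $\pi^{-1}(F)$. As all $e_k-\mu$ are positive, $L-\mu H$ has positive top self-intersection on $\pi^{-1}(F_i)$, so the contraction is birational. By Lemma~\ref{length} it has a fiber of dimension at least $r$ in $\pi^{-1}(F)$. On this fiber $H$ is ample and $L\sim\mu H$, which contradicts $\prod(L-e_kH)\sim0$.

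Let $\varphi\colon P\to N$ be the contraction defined by $\xi$, and let $E\subset\pi^{-1}(F)$ be the closed set swept out by minimal lifts. We shall use that a generically surjective map from $\F$ to a sum of numerically trivial line bundles, on an irreducible projective variety over $F$, is surjective. Indeed, a nonzero section of the dual of a nef bundle vanishes nowhere.

\emph{Step 2. There are finite surjections $F_i'\to F_i$ and quotients $\E|_{F_i'}\to L_i^{\oplus q}$, with $L_i$ a line bundle, such that $\varphi$ contracts every slice $F_i'\times\{\mathrm{pt}\}$ of $F_i'\times\PP^{q-1}\to P$, and the $q$ coordinate slices map into $E$.}
On each $V_x$ the polynomial $g$ has the form \eqref{gsplit}, so $c_{a-b}(\W)\neq0$. A linear $\PP^b\subset\pi^{-1}(x)$ disjoint from $E$ would give a trivial subbundle of $\W$ of rank $b+1$, which is impossible. Hence $E$ has a component $E_i$ dominating $F_i$, of codimension $c\leq b$ in $\pi^{-1}(F_i)$.

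Put $d_i=\dim F_i$ and $t_j=\xi^{r-1-c+j}H^{d_i-j}E_i$ for $0\leq j\leq d_i$. Then $t_0>0$. The minimal lifts through a general point of $E_i$ sweep out a subvariety of $E_i$ of dimension at least $m-1\geq b$. So $t_j=0$ for $j>d_i-b$, and the polynomial
\[
\Bigl(\sum_jt_jz^j\Bigr)\prod_k(1-a_kz)
\]
has degree at most $d_i$. By the relation $\prod(\xi-a_kH)\sim0$, it has no terms of degrees $c+1,\dots,d_i$. Its degree is therefore at most $c\leq b$. It follows that $c=b$ and $t_j=0$ for $j>0$. Thus $\dim\varphi(E_i)=q-1$, and every component of a fiber of $\varphi|_{E_i}$ maps finitely onto $F_i$.

Take such components through $q$ linearly independent points of $E_i$ over a general point of $F_i$. Let $F_i'$ be a component of their fiber product through the resulting point; it dominates $F_i$. On $F_i'$ we get $q$ quotient line bundles of $\E$, and the map to their sum is generically surjective, hence surjective. They have a common power, because a multiple of $\xi$ comes from $N$. So they become isomorphic on a finite cover.

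\emph{Step 3. The union $E'$ of the images of the $F_i'\times\PP^{q-1}$ contains every curve in $\pi^{-1}(F)$ contracted by $\varphi$.}
By Lemma~\ref{length}, each point of such a curve lies on a contracted irreducible variety $Z$ with $\dim Z\geq b$. Say $\pi(Z)\subset F_i$, and let $Z'$ be a component of $Z\times_{F_i}F_i'$ dominating $Z$. If $Z\not\subset E'$, then $\E\to L_i^{\oplus q}\oplus L$ is generically surjective on $Z'$, hence surjective. This gives $c_b(\F)\sim0$ on $Z'$, whereas $c_b(\F)$ is a positive multiple of $H^b$.

\emph{Step 4. We have $E=E'$, and every fiber of $E\to F$ is a linear $\PP^{q-1}$.}
We may assume $b>0$. Let $B\to F$ be a nonconstant map from a smooth projective curve, and let $\R_B$ be the last Harder--Narasimhan quotient of $\F|_B$. By Steps 1 and 2 it has degree zero and rank at least $q$. Then $\PP(\R_B)$ is covered by contracted curves, so the rank is $q$ by Step 3. Thus $\R_B$ is the only quotient of $\F|_B$ of rank $q$ and degree zero.

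For lines $C$, the $\R_C$ form a quotient bundle on the universal curve over $V_x$. Its fiber at the marked point takes finitely many values, since $E'\cap\pi^{-1}(x)$ is a finite union of $(q-1)$-planes. So this bundle is trivial over each component of $V_x$. Now take two lines pointed at $v$. Since $2l-2-d\geq1$, Lemma~\ref{chains}(2) gives a curve $B$ of chains with fixed ends which contains this chain and on which the node moves. The two lines give two trivial quotients of $\F$ of rank $q$ at the node, and both equal $\R_B$. So $\R_{C,v}$ does not depend on $C$, and $E\cap\pi^{-1}(v)=\PP(\R_{C,v})$. Finally $E'\subset E$, because the planes of Step 2 are spanned by points of $E$.

\emph{Step 5. Construction of $A_1$.}
Let $\Sigma$ be a fiber of $\varphi$ meeting $E$. By Steps 3 and 4, $\Sigma\subset E$, and $\Sigma\times_FF_i'$ is topologically the product of $F_i'$ with a finite set. As $\coprod F_i'\to F$ is proper and surjective, $\Sigma\to F$ is a topological covering. By \cite[Theorem 1.2]{Ta}, $\psi$ induces an isomorphism of fundamental groups over a small contractible neighborhood of $s$, so $F$ is simply connected. Since $\Sigma$ is connected, $\Sigma\to F$ is a homeomorphism.

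Hence $e_1H|_F$ is the image of the integral class $c_1(L|_\Sigma)$. Since $R^i\psi_*\OO_M=0$ for $i>0$, this is the class of a line bundle on an analytic neighborhood of $F$. Grothendieck's existence theorem and Artin approximation give an algebraic line bundle $A_1\equiv e_1H$ over an \'etale neighborhood of $s$. From now on $\F=\E\otimes A_1^{-1}$, and $S$ is affine.

\emph{Step 6. Conclusion.}
If $S$ is a point, put $W=M$ and $\Theta=0$. Otherwise, using general hypersurfaces through $s$ and the log canonical threshold of the ideal of the fiber, choose an effective $\QQ$-divisor $\Theta$ pulled back from $S$ such that $(M,\Theta)$ is log canonical, klt outside $F$, and not klt. Let $W\subset F$ be a minimal log canonical center. By subadjunction \cite[Theorem 4.1]{FG} on a compactification, $W$ is normal and there is a klt pair $(W,\Theta_W)$ with $K_W+\Theta_W\equiv-lH$.

By normality, $\Sigma$ defines a section of $\pi$ over $W$. Numerically trivial line bundles on the log Fano variety $W$ are trivial, so we get
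\[
0\to\F'\to\F|_W\to\OO_W\to0,
\]
with $\F'$ nef \cite[Proposition 1.15]{DPS}. Let $\xi'$ be the tautological class of $\PP(\F')$. Then $\xi'-K_{\PP(\F')}-\Theta_W\equiv r\xi'+mH$ is ample, so $H^1(W,\F')=0$. Thus $1\in H^0(\OO_W)$ lifts to $H^0(W,\F)$.

Likewise $\xi-K_P-\Theta$ is ample over $S$, and $\pi^{-1}(W)$ is a log canonical center of $(P,\Theta)$. By the Ambro--Fujino vanishing theorem \cite[Theorem 11.1]{Fn}, $H^1(P,\mathcal I_{\pi^{-1}(W)}(\xi))=0$. So our section extends to an element of $H^0(P,\xi)=H^0(M,\F)$. It comes from $N$ and is nonzero at a point of $\Sigma$, hence along all of $\Sigma$. As a section of $\F$ it therefore has no zero on $F$.

After shrinking $S$ we obtain a subbundle $A_1\subset\E$. By induction $\E/A_1\cong\bigoplus_{k\geq2}A_k$. The extension splits, because $e_k-e_1<l$ gives $H^1(M,A_1\otimes A_k^{-1})=0$.
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{Slocal}
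We may assume $\dim F>0$, and we have $d\leq2\lceil\tau r\rceil-3$. Let $\HH$ consist of all families of lines of some degree $l$, and put $\F=\E\langle-H\rangle$. Since $l=\tau(r+a)$, we have
\begin{equation}\label{m}
m=\tau r+(\tau-1)a\geq\lceil\tau r\rceil\geq r.
\end{equation}
Hence $2(a+1)\leq2l-d-1$. By Propositions~\ref{barth} and \ref{types}, every $\HH$-class has type (S) or (T). Moreover $l\leq d+1<2\tau r$ gives $a<r$. So in type (S) the smallest $e_k$ is $1$.

Suppose that two lines of degrees $l<l'$ meet. By Lemma~\ref{chains}(2), their classes $X,X'$ share a subvariety of dimension at least $2l-1-d\geq2a+2$. The two expressions for $c(\F)$ as a polynomial in $H$ therefore agree up to this degree. The class $(r-1)c_1^2-2rc_2$ is a nonnegative multiple of $H^2$ in type (S), and a negative one in type (T). So $X$ and $X'$ have the same type. It is not (T), for then $l=l'=r+1$.

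In type (S) both polynomials have constant term $1$ and only real roots, and the one from $X$ has degree at most $a$. The one from $X'$ then has zero coefficients in degrees $a+1$ and $a+2$. By Rolle's theorem it also has degree at most $a$, so the two are equal. Comparing the smallest Chern roots of $\E$ gives $l=l'$, a contradiction.

By Lemma~\ref{chains}(1), all lines have the same degree and $F$ is a single $\HH$-class. In type (S), Proposition~\ref{split} applies. After shrinking $S$ we have $A_k\cong A_1^{\otimes e_k}$ and $\OO(-K_M)\cong A_1^{\otimes l}$, so $\E$ splits near $F$.

In type (T) we have $\dim F=r$, $l=r+1$ and $\tau=1$. After shrinking $S$, the contraction $\psi$ is elementary by Proposition~\ref{barth}. It has length $r+1$ and fibers of dimension at most $r$, so it is equidimensional of relative dimension $r$. Such a contraction is a $\PP^r$-bundle \cite[Theorem 1.3]{HN}. On each fiber $\E$ is uniform of type $(2,1,\dots,1)$, so it is split or $T_{\PP^r}$ \cite{EHS}. Its second Chern class excludes the former. \qed

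\section{Setup for the case $\dim S=0$}\label{Ssetup}
By \S\ref{overview} we may now assume that $M=F$ is a Fano manifold with $\rho(M)=1$ and $n=2\lceil\tau r\rceil-2$. By induction we assume Theorem~\ref{main} in lower dimensions. Let $\HH$ be a covering family of least degree $l$; then $l\leq n+1$. Two general points are joined by a chain of free members of $\HH$ \cite[proof of Proposition 5.8]{De}, so $M$ is one $\HH$-class.

Put $\F=\E\langle-H\rangle$ and $\gamma=\ch_{a+1}(\F)$. By \eqref{m}, $n\leq2m-2$, so all classes of even degree at most $2a$ are tautological. If $\gamma$ is tautological too, Proposition~\ref{types} applies. In type (S), Proposition~\ref{split} gives (1). In type (T) we have $r=n$ and $K_M+\det\E=0$, so (2) holds by \cite{F3,P}.

\emph{From now on $\gamma$ is not tautological.} Then $a\geq1$, and $n=2m-2$ by Proposition~\ref{barth}. Let $p\in P$ be general and $x=\pi(p)$. Then $V_x$ is smooth of dimension $m+a-2$, and monodromy permutes its components transitively.

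\begin{lemma}\label{critical}
Let $\theta\in H^{2a+2}(M)$ be nontautological. Then $\partial\theta\notin\QQ h^a$ on each component of $V_x$. Moreover, there is a projective manifold $\mathcal D$ of chains of two lines which maps onto $M\times M$ with general fiber of dimension $2a$, the node being generically finite on this fiber.
\end{lemma}
\begin{proof}
Chains of free lines give successors $Y_1\subsetneq\dots\subsetneq Y_k=M\times M$, as in Proposition~\ref{barth}, where $Y_1$ is the image of $U_2$. Property \eqref{star} for $\theta$ holds on $Y_1$ and fails on $Y_k$. The step from $Y_{j-1}$ to $Y_j$ has
\[
D=\dim Y_{j-1}+l-1-\dim Y_j\geq2l-2-n=2a,
\]
with equality only if $j=k=2$. So $k=2$ by Lemma~\ref{lefschetz}, which gives $\mathcal D$.

If $\partial\theta\in\QQ h^a$ on one component, we may subtract a multiple of $H^{a+1}$ and assume $\partial\theta=0$ on $V_x$. In \eqref{compose} we can take for $\delta'$ and $\delta''$ the classes $\partial\theta$ of the two lines. Both vanish on the general fiber of $\mathcal D$. Lemma~\ref{lefschetz} then gives \eqref{star} on $Y_2$, a contradiction.
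\end{proof}

Put $\epsilon=c_a(\W)\in H^{2a}(V_x)$. By the lemma $\epsilon\notin\QQ h^a$ on each component. The hard Lefschetz theorem then shows that
\begin{equation}\label{indep}
h^j\text{ and }\epsilon h^{j-a}\text{ are linearly independent for }a\leq j\leq m-2.
\end{equation}
Since $\epsilon\neq0$, minimal lifts cover $P$.

\begin{lemma}[Comparison Lemma]\label{comparison}
The class $\xi$ is nef.
\end{lemma}
\begin{proof}
Otherwise the second contraction $\varphi$ of $P$ is supported by $\xi+\kappa H$ with $\kappa>0$. On its curves the degree of $H$ exceeds that of $L$, so $-K_P=rL+(m-r)H$ has degree at least $m$.

Suppose that a fiber $\Sigma$ of $\varphi$ has dimension at least $m$. The minimal lifts with two marked points, the first in $\Sigma$, form a family of dimension at least $2m-1>n$. So a general member lies on a complete curve along which the second point stays in a fiber of $\pi$. The class $\xi$ has the same degree on the two curves traced by the marked points. It is antiample on $\Sigma$ and ample on the fibers of $\pi$, so both points are constant. This contradicts bend and break.

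By Lemma~\ref{length}, $\varphi$ is therefore of fiber type, with fibers of dimension $m-1$. The polynomial $(\xi+zH)^{n+r-1}$ in $z$ has degree $n=2m-2$. It vanishes to order at least $m-1$ at $\kappa$, and also at $0$ by Lemma~\ref{segre}. So the sum of its roots is positive. But its coefficients of $z^n$ and $z^{n-1}$ are positive multiples of $H^n$ and $aH^n$, a contradiction.
\end{proof}

Thus $\xi$ defines a contraction $\varphi\colon P\to N$ of fiber type. Let $G$ be the fiber through $p$, and write $\dim G=n-\nu$. Then $L|_G=H|_G$, $-K_G=mL|_G$, and $s_j(\F)=0$ for $j>\nu$. We have $\dim G\geq m-1$, and $s_{a+1}(\F)\neq0$ because $\gamma$ is not tautological. Hence
\begin{equation}\label{nu}
a+1\leq\nu\leq m-1.
\end{equation}
The scheme $Z=Z_p$ is open and closed in the space of lines of $G$ pointed at $p$. So it is smooth of dimension $m-2$ and has class $\epsilon$. It meets every component of $V_x$; in particular $V_x$ is connected if $Z$ is. If $\nu=m-1$, then $G\cong\PP^{m-1}$ by \cite{KO}, and $(Z,h)\cong(\PP^{m-2},\OO(1))$. Proposition~\ref{barth} for $G$ shows that $\gamma|_G$ is tautological if $2a+2\leq\nu+1$. Therefore
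\begin{equation}\label{square}
\epsilon^2\in\QQ\,\epsilon h^a\quad\text{if }\nu\geq2a+1.
\end{equation}

\begin{lemma}\label{recognize}
If $(V_x,h)\cong(\PP^1\times\PP^{m-2},\OO(1,1))$ and $m\geq3$, then $M\cong\Gr(2,m+1)$. If $(V_x,h)\cong(\Gr(2,5),\OO(1))$ and $n=10$, then $M$ is the spinor tenfold. In both cases $H=\OO(1)$.
\end{lemma}
\begin{proof}
The tangent map of $V_x$ is a morphism \cite{Ke}, induced by a linear map $H^0(V_x,h)^*\to T_xM$ between spaces of dimension $n$. The images of these maps form a distribution. The tangent lines of the Segre variety, and those of $\Gr(2,5)$, span the second exterior power of the ambient space. By \cite[\S1.2]{HM} the distribution is therefore integrable, and then it is all of $T_M$ because $\rho(M)=1$. So the variety of minimal rational tangents at $x$ is projectively equivalent to that of the stated Hermitian symmetric space. By Mok's theorem \cite{Mok}, this characterizes that space among Fano manifolds of Picard number one.
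\end{proof}

\section{The case $a\geq3$}\label{Sa3}
\begin{prop}\label{atmost2}
The case $a\geq3$ does not occur. If $a=2$, then $\ch_2(\F)=0$, and $c_1(\W)=h$ on $V_x$.
\end{prop}
\begin{proof}
Let $a\geq2$. On any pointed family, $c_1(\W),\dots,c_{a-1}(\W)$ are fixed polynomials in $H_0$ and $h$. For $0\leq i<a$, Newton's formulas show that $\ch_{a+i}(\W^*)$ has degree at most one in $c_a(\W^*)$, with coefficient $(-1)^{a-1}s_i(\W^*)/(a+i-1)!$. So \eqref{ch} gives, for $0\leq j<a$,
\[
\partial\ch_{a+1+j}(\F)=q_j(H_0,h)+w_j(H_0,h)\,\partial\gamma.
\]
Here $q_j$ is a fixed polynomial, and $w_j$ is the part of degree $j$ of
\begin{equation}\label{w}
\frac{\exp(h)-1}{h}\sum_{i<a}\frac{(a-1)!}{(a+i-1)!}\,s_i(\W^*).
\end{equation}

Fix $1\leq j<a$ and put $\theta=\ch_{a+1+j}(\F)$. On $\mathcal D$, with ends $x,y$ and node $v$, put $u=H_v-H_x$ and $t=H_y-H_x$. By \eqref{partial} for the line pointed at $x$,
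\[
\theta_v-\theta_x=u\,q_j(H_x,u)+(\gamma_v-\gamma_x)\,w_j(H_x,u).
\]
Subtracting the same formula for the line pointed at $y$, we get
\[
\theta_y-\theta_x\equiv(\gamma_y-\gamma_x)\,w_j(H_x,u)\pmod{tH^*(\mathcal D)}.
\]
The push-forward of $u^i$ to $M\times M$ is zero for $i<2a$, and a positive number for $i=2a$. Multiply the congruence by $u^{2a-i}$ and push forward, for $i=j,j-1,\dots,1$ in turn. We find that the coefficient of each $u^i$ with $i\geq1$ is divisible by $t$ on $M\times M$. Since \eqref{star} on $M\times M$ makes a class tautological, we conclude:
\begin{equation}\label{coeff}
\text{if $H_0^{j-i}h^i$ occurs in $w_j$ and $i\geq1$, then $H^{j-i}\gamma$ is tautological.}
\end{equation}
In particular $w_j(0,h)=0$. Let $B_j$ be the Bernoulli numbers, with $B_1=-1/2$. By \eqref{w}, for $H_0=0$ we have
\begin{equation}\label{bernoulli}
s_j(\W^*)=\binom{a+j-1}{j}B_j\,h^j\qquad(0\leq j<a).
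\end{equation}
For $j=1$ this gives $c_1(\W)=ah/2$, and then $\ch_2(\F)=0$ by \eqref{ch}.

Suppose $a\geq3$, and write $\ch_3(\F)=\beta H^3/6$. By \eqref{ch}, on any pointed family,
\[
s_1(\W^*)=-\frac a2h,\qquad s_2(\W^*)=\Bigl(\frac{a^2}8+\frac a{12}\Bigr)h^2+\frac\beta6(3H_0^2+3H_0h+h^2).
\]
Comparison with \eqref{bernoulli} gives $\beta=-a^2/4\neq0$. So $H_0h$ occurs in $w_2$, and $H\gamma$ is tautological by \eqref{coeff}. The hard Lefschetz theorem on $M$ forces $n\leq2a+2$. By \eqref{nu} we get $\nu=m-1=a+1$, hence $Z\cong\PP^a$. As $\W|_Z$ is a vector bundle, the coefficients in \eqref{bernoulli} are integers.

Let $\ell$ be a prime dividing $a-1$, and take $j=\ell-1$. By the theorem of von Staudt and Clausen, $\ell$ divides the denominator of $B_j$. But $\binom{a+j-1}{j}=a(a+1)\cdots(a+\ell-2)/(\ell-1)!$ is prime to $\ell$. This is a contradiction.
\end{proof}

\section{The case $a=1$}\label{Sa1}
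Here $\F$ has type $(1,0,\dots,0)$ on every member of $\HH$, so $\sigma^*\F^*\to\W$ is surjective. It defines a morphism $\phi\colon V_x\to\PP^{r-1}$ with $\phi^*\OO(1)=\epsilon$, and $Z$ is the preimage of a general hyperplane. Put $\eta=h-\epsilon\neq0$. By \eqref{cs}, $\partial s_{j+1}(\F)=\eta^j$. Hence $\eta^\nu=0$, and $\eta$ is nef because $\F$ is.

If $\nu\geq3$, then \eqref{square} gives $0=\eta^\nu\in h^\nu+\QQ\,\epsilon h^{\nu-1}$, and \eqref{indep} forces $\nu=m-1$. So there are two cases.

\emph{Suppose $\nu=m-1$.} On $Z\cong\PP^{m-2}$ the nef integral classes $\epsilon,\eta$ add up to $h$, so one of them vanishes. If $\eta|_Z=0$, then $\epsilon\eta=0$ and $\eta h^{m-2}=\eta^{m-1}=0$, which is impossible. So $\epsilon|_Z=0$. Since $\epsilon h^{m-2}=1$, $\phi$ maps $V_x$ onto a line, with general fiber $\PP^{m-2}$.

\emph{Suppose $\nu=2<m-1$.} The class $\eta|_Z$ has square zero, and it is nonzero because $\epsilon\eta=h\eta$. So it is not a multiple of $h$, and $\ch_2(\F|_G)$ is not tautological. The kernel $\F'$ of the tautological quotient $\F|_G\to\OO_G$ is nef. Thus $(\F'\oplus\OO^{\oplus(m-r)})\otimes L$ is an ample bundle of rank $m-1$ with determinant $-K_G$, and $\dim G=2m-4$. By induction this pair is in case (3) or (4).

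Hence $Z\cong\PP^1\times\PP^{m-3}$, and $\eta|_Z$, $\epsilon|_Z$ are the respective hyperplane classes. Therefore $\epsilon^{m-1}=0$ and $h\epsilon^{m-2}=1$. So $\phi$ maps $V_x$ onto a linear $\PP^{m-2}$, with general fiber $\PP^1$. All fibers are curves, since $h^2=\eta^2=0$ on them.

In both cases, \cite[Lemma 2.12]{F1} shows that $V_x=\PP(\mathcal B)$ for a bundle $\mathcal B$ of rank $\nu$ on a projective space, with tautological class $\eta$. As $\eta$ is nef and $\eta^\nu=0$, the bundle $\mathcal B$ is trivial on lines, hence trivial. By Lemma~\ref{recognize}, $M\cong\Gr(2,m+1)$.

Now take the pointed family with base $U$. For one of the bundles $\F_0=\mathcal S^*$, $\mathcal Q$, the line bundles $\W$ attached to $\F$ and $\F_0$ agree on $V_x$. Both have degree $-1$ on the fibers of $U\to\HH$, so they are isomorphic. We obtain a map $\F^*\to\ev_*\W=\F_0^*$. It is surjective, because no proper subspace of $H^0(V_x,\W)$ generates $\W$. Its kernel is trivial on all lines, hence trivial. Since $H^1(\F_0)=0$, $\F$ is the sum of $\F_0$ and a trivial bundle. The hypotheses on $\tau$ give the bounds on $r$ in (3) and (4).

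\section{The case $a=2$}\label{Sa2}
Now $\dim V_x=m$, and $g(z)=z^2-hz+\epsilon$ by Proposition~\ref{atmost2}. Write $s_j=s_j(\W)$, so that
\[
s_j=hs_{j-1}-\epsilon s_{j-2},\qquad s_3=h^3-2h\epsilon.
\]
By \eqref{cs}, $\partial c_{j+1}(\F)=\partial s_{j+1}(\F)=2s_j$. Hence $s_j=0$ for $j\geq\nu$, and $\nu\geq3$ by \eqref{nu}.

If $\nu\neq4$, then $0=s_\nu\in h^\nu+\QQ\,\epsilon h^{\nu-2}$, by the formula for $s_3$ or by \eqref{square}. So $\nu=m-1$ by \eqref{indep}. If $\nu=4$, then $h^7=0$, because $\QQ[h,\epsilon]/(s_4,s_5)$ is the cohomology ring of $\Gr(2,5)$; so $m\leq6$. Thus either $\nu=m-1$ or $(\nu,m)=(4,6)$.

\subsection{The case $\nu=m-1$}
On $Z\cong\PP^{m-2}$ we have $\epsilon=\lambda h^2$ with $\lambda\in\mathbb Z$. Since $\epsilon s_{m-2}=hs_{m-1}-s_m=0$, we have $s_{m-2}|_Z=0$. If $m\geq5$, the nefness of $\F$ gives $s_3|_Z\geq0$, so $\lambda\leq0$. The recursion then gives $s_{m-2}|_Z>0$, a contradiction.

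Hence $m=4$, $n=l=6$ and $r\in\{3,4\}$. If $r=4$, then $(M,\E)$ is a nonsplit Mukai pair. If $r=3$, then $H=-K_M-\det\E$ is integral, and $(M,\E\oplus\OO(H))$ is such a pair. By \cite[Theorem 0.3]{K1}, a nonsplit Mukai pair of dimension $6$ and rank $4$ either lives on $\Gr(2,5)$, or is $\U^*(1)$ or $\mathcal G(1)\oplus\OO(1)$ on $Q^6$. The Grassmannian has $l=5$. So we obtain (5), using the Krull--Schmidt theorem when $r=3$.

\subsection{The case $(\nu,m)=(4,6)$}
Here $n=10$ and $G\cong Q^6$ by \cite{KO}. So $Z\cong Q^4$, $V_x$ is connected, and $\epsilon h^4=2$. The relations $s_4=s_5=0$ give $h^6=5$. We have $T_{V_x}=f_*(T_M(-\sigma))/f_*(T_f(-\sigma))$, and $\ch_2(T_M)$ is tautological. So Riemann--Roch for $f$ shows that $K_{V_x}$ is a multiple of $h$, and adjunction for $Z$ gives $-K_{V_x}=5h$. A del Pezzo sixfold of degree five is $\Gr(2,5)$ \cite[(8.11)]{F2}. By Lemma~\ref{recognize}, $M$ is the spinor tenfold.

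The Schubert classes of codimension two on $\Gr(2,5)$ have degrees $3$ and $2$, so the effective class $\epsilon$ is the latter. The same applies to $\U^*$, since $(M,\U^*(1))$ is nonsplit and satisfies our hypotheses. By Lemma~\ref{critical}, $\ch_3(\F)=\ch_3(\U^*)$. Lemma~\ref{determine} then gives $\ch(\F)=\ch(\U^*)+r-5$. By Bott's theorem,
\[
\chi(\U\otimes\F)=\chi(\U\otimes\U^*)+(r-5)\chi(\U)=1.
\]
Kodaira vanishing on the Fano manifold $\PP(\U^*)\times_MP$ shows that $\F$ and $\U^*\otimes\F$ have no higher cohomology. From $0\to\U\to\OO^{\oplus10}\to\U^*\to0$ we get $H^i(\U\otimes\F)=0$ for $i\geq2$. So there is a nonzero map $\U^*\to\F$. Let $\mathcal K$ be its kernel, of rank $j\leq4$, and $\mathcal I$ its image.

Suppose $c_1(\mathcal K)>0$. Then $\bigwedge^j\U^*\otimes\OO(-1)$ has a section, so $j=4$ by the Borel--Weil theorem. Thus $\mathcal I$ has rank one, and it has positive degree because $H^0(\U)=0$. We get a nonzero map $\OO(1)\to\F$. This makes $\xi$ big, which it is not.

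Hence $c_1(\mathcal I)\geq2$. Let $\F_0$ be the saturation of $\mathcal I$. As $\F$ is nef, $c_1(\mathcal I)=c_1(\F_0)=2$. The torsion-free quotient $\F/\F_0$ of degree zero is locally free and numerically flat \cite[\S1]{DPS}, hence trivial. Since $\partial c_4(\F)=2s_3\neq0$, the bundle $\F_0$ has rank $4$ or $5$.

In rank $5$, the map $\U^*\to\F_0$ is an isomorphism in codimension one, hence an isomorphism. In rank $4$ we have $\mathcal K\cong\OO$. A nonzero section of $\U^*$ vanishes either nowhere or in codimension four, so $\mathcal I=\U^*/\OO$ is reflexive and equals $\F_0$. As $\F_0$ is locally free, the section vanishes nowhere, and $\F_0\cong\mathcal G$. Finally $H^1(\F_0)=0$, so $\F$ is the sum of $\F_0$ and a trivial bundle. Since $r\leq m=6$, we obtain (6). The proof of Theorem~\ref{main} is complete. \qed

\end{document}
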